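\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\coef#1{\left\langle#1\right\rangle}
\def\dis{\operatorname{dis}}
\def\sgn{\operatorname{sgn}}
\def\Aut{\operatorname{Aut}}
\def\sech{\operatorname{sech}}
\def\artanh{\operatorname{artanh}}
\def\cD{\mathcal D}
\def\ev{\mathrm e}
\def\od{\mathrm o}

\begin{document}

\title[Signed Hurwitz numbers for real polynomials]
{Signed Hurwitz numbers for real polynomials and real trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given real critical values and a ramification profile for each of them, Itenberg and Zvonkine count the real polynomials with these data with signs, and show that the result does not depend on the order of the critical values. We compute their numbers for all profiles, thus providing the real counterpart of the cactus formula of Goulden and Jackson. Our formula also covers pairs of complex conjugate critical values. Furthermore, we define an analogous count for real trigonometric polynomials, prove that it is invariant as well, and compute it. As applications we obtain product formulae, and we sharpen the logarithmic asymptotics of Itenberg and Zvonkine to an asymptotic equivalence. The proof adapts the method by which Krattenthaler and M\"uller computed the decomposition numbers of type $D_n$: a symmetric map is cut into cacti, and coefficients are extracted by Lagrange--Good inversion.
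\end{abstract}

\maketitle

\section{Introduction}

A polynomial of degree $n$ is called \emph{normalised} if it has the form $x^n+a_2x^{n-2}+\dots+a_n$. Prescribe $k$ critical values and, above the $j$-th of them, a ramification profile $\lambda_j$ with $\ell(\lambda_j)$ parts, $m_{j,r}$ of which equal $r$. Provided that $\sum_j(n-\ell(\lambda_j))=n-1$, the number of normalised complex polynomials with these data is
\begin{equation}\label{eq:GJ}
n^{k-1}\prod_{j=1}^k\frac{(\ell(\lambda_j)-1)!}{\prod_r m_{j,r}!}.
\end{equation}
This is the formula of Goulden and Jackson \cite{GJ} for minimal factorisations of a long cycle, or for \emph{cacti}; see \cite{LZ} for the translation. Its analogues for the Coxeter groups of types $B_n$ and $D_n$ were obtained by Krattenthaler and M\"uller \cite{KM}, in type $B_n$ from results of B\'ona, Bousquet, Labelle and Leroux \cite{BBLL}. They count maps that are invariant under a half-turn.

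For \emph{real} polynomials the problem is more delicate, since the answer depends on the order of the critical values on the real line. If all critical values are real and simple, one obtains the Euler numbers $E_m$, defined by $\sum_mE_mq^m/m!=\tan q+\sec q$; see Arnold \cite{Ar1}, and \cite{Ar2} for trigonometric polynomials. Itenberg and Zvonkine \cite{IZ} posed the problem of defining and computing real analogues of \eqref{eq:GJ} for arbitrary profiles. They solved the first half by finding signs which make the count independent of the order, so that it bounds the number of real polynomials from below. Towards the second half, they studied the generating series that arise when simple critical values are added. They determined the general shape of these series, decided when they vanish, and found logarithmic asymptotics for the coefficients. El Hilany and Rau \cite{ER} extended this theory to rational functions with one finite pole, which is simple. To our knowledge, no formula for general profiles has been available.

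The \emph{main result} of this paper, Theorem~\ref{thm:main}, is such a formula. It holds for all profiles, and it allows pairs of complex conjugate critical values in addition to real ones. As a sample, let $n=2N$, and prescribe $t$ simple real critical values and $d$ further real ones. Suppose that the $j$-th of the latter has only odd parts, the part $r$ occurring $2b_{j,r}$ times. Then the signed count is
\begin{equation}\label{eq:sample}
(-1)^{(t-1)/2}\,\frac{t+1}2\,E_t\,N^{d-1}\prod_{j=1}^d\frac{\big(\sum_rb_{j,r}-1\big)!}{\prod_rb_{j,r}!},
\end{equation}
an Euler number times an expression of the form \eqref{eq:GJ} in half the degree.

Our \emph{second result} is an invariant count for real trigonometric polynomials, that is, for rational functions with two conjugate poles of arbitrary order. It is given by the same formula, with one generating function exchanged for another.

We follow the plan of \cite[Sec.~6]{KM}. There, a symmetric annular map, an \emph{atoll}, is cut along its ring into cacti. The cacti satisfy the functional equations of \cite{GJ}, the ring is summed in closed form, and Lagrange--Good inversion finishes the computation. Here the symmetry is a reflection, and we cut along its axis. The new step is the summation over the axis. We record the signs by anticommuting variables, which is the case $q=-1$ of the familiar device of $q$-commuting variables. The functional equations then turn each critical value into a partially reflecting barrier, and the barriers combine by the addition law of the hyperbolic tangent, as in the classical problem of a pile of glass plates. This also gives a short new proof of the invariance theorem of \cite{IZ}.

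The numbers to be computed are defined in Section~\ref{sec:def}, and Section~\ref{sec:aux} contains three tools for coefficient extraction. In Section~\ref{sec:gf} we pass from real functions to maps, find their generating functions, and deduce invariance. The explicit formulae follow in Section~\ref{sec:main}, and their applications in Section~\ref{sec:appl}. We do not treat rational functions with more general poles.

\section{Signed Hurwitz numbers}\label{sec:def}

A \emph{datum} $\cD$ of degree $n$ consists of \emph{levels} $j=1,2,\dots,k$. A \emph{real level} is a real number $w_j$ together with a partition $\lambda_j$ of $n$. A \emph{non-real level} is a pair $w_j,\overline{w_j}$ with $\operatorname{Im}w_j>0$, together with a partition $\lambda_j$ of $n$. All these points are distinct. We put $\nu_j=1$ for real and $\nu_j=2$ for non-real levels, and write $m_{j,r}$ for the number of parts of $\lambda_j$ equal to $r$. A function \emph{has datum $\cD$} if its multiplicities above $w_j$ and $\overline{w_j}$ form $\lambda_j$, and it has no other finite critical values. By the Riemann--Hurwitz formula, the \emph{defect}
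$$\sum_{j=1}^k\nu_j\big(n-\ell(\lambda_j)\big)$$
must be $n-1$ for polynomials and $n$ for the trigonometric polynomials below. We always assume this.

Following \cite{IZ}, a \emph{disorder} of a real polynomial $P$ is a pair of real numbers $x<x'$ with $P(x)=P(x')=w_j$ for some $j$, such that the multiplicity of $x$ exceeds that of $x'$. Writing $\dis(P)$ for the number of disorders, we put
$$s(\cD)=\sum_P(-1)^{\dis(P)},$$
where $P$ runs over the normalised real polynomials with datum $\cD$.

For even $n$, a \emph{real trigonometric polynomial} of degree $n$ is a function $f(\zeta)=\sum_{|h|\le n/2}c_h\zeta^h$ on $\mathbb C^*$ with $c_{-h}=\overline{c_h}$ and $c_{n/2}\ne0$. It is real on the unit circle $\zeta=e^{i\vartheta}$, where it attains its maximum at $\mu(f)$ points, say. If $\vartheta_0$ is one of these, let $\dis(f,\vartheta_0)$ be the number of disorders of $f$ in the interval $[\vartheta_0,\vartheta_0+2\pi)$. We put
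$$\sgn(f)=\frac1{\mu(f)}\sum_{\vartheta_0}(-1)^{\dis(f,\vartheta_0)+\mu(f)},
\qquad
s^\circ(\cD)=\sum_f\frac{\sgn(f)}{|\Aut f|}.$$
The last sum is over the $f$ with datum $\cD$ up to rotation of $\zeta$, and $\Aut f$ is the group of rotations fixing $f$. Clearly, $|s(\cD)|$ and $|s^\circ(\cD)|$ are lower bounds for the numbers of functions counted.

\begin{remark}
The average $\sgn(f)$ is a true sign if, at every real level, all odd parts occur an even number of times, and the even parts either all occur an even number of times or are all equal. Indeed, moving the starting point past a preimage of $w_j$ of multiplicity $r$ changes the number of disorders by $\ell(\lambda_j)-m_{j,r}$ modulo $2$. Under our assumption this is even for even $r$, and its parity is the same for all odd $r$. Between two global maxima, $f$ crosses the value $w_j$ an even number of times.
\end{remark}

We now introduce the quantities that enter our formulae. Let $\delta\in\{0,1\}$ be the parity of $n$. We call $\cD$ \emph{admissible} if, at each real level, $m_{j,r}$ is odd for at most one even $r$ and for at most one odd $r$. Suppose that this is so.

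If there is such an even $r$, we denote it by $r_j^{\ev}$ and put $\varepsilon_j=1$. Otherwise, and at non-real levels, $\varepsilon_j=0$. Such an odd $r$ exists precisely if $\delta=1$, and we denote it by $r_j^{\od}$. Let $t=\sum_j\varepsilon_j$. Let $\eta=1$ if $\delta=0$. If $\delta=1$, let $\eta$ be $-1$ to the power of the number of levels with $\varepsilon_j=1$ and $r_j^{\od}>r_j^{\ev}$.

Put $b_{j,r}=\lfloor m_{j,r}/2\rfloor$ at real levels and $b_{j,r}=m_{j,r}$ at non-real levels. Dropping the index $j$, we define
$$B=\sum_rb_r,\quad N=\sum_rrb_r,\quad
B^{\ev}=\sum_{r\text{ even}}b_r,\quad N^{\ev}=\sum_{r\text{ even}}rb_r,\quad
M=\frac{B!}{\prod_rb_r!},$$
and, for $0\le\alpha\le B^{\ev}$,
\begin{equation}\label{eq:kappa}
\kappa(\alpha)=\binom{B^{\ev}}{\alpha}\Big/\binom B\alpha,\qquad
\Lambda(\alpha)=\begin{cases}\dfrac{N-\alpha N^{\ev}/B^{\ev}}{B-\alpha},&\alpha<B,\\[2mm]
1,&\alpha=B.\end{cases}
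\end{equation}
The term $\alpha N^{\ev}/B^{\ev}$ is read as $0$ if $\alpha=0$.

Finally, let $e_i$ be the elementary symmetric functions of $\mathbf y=(y_1,\dots,y_k)$, and put
$$C(\mathbf y)=1+e_2+e_4+\cdots,\qquad S(\mathbf y)=e_1+e_3+e_5+\cdots.$$
Writing $\coef{\mathbf y^{\mathbf a}}$ for the extraction of a coefficient, we define
\begin{equation}\label{eq:gamma}
\gamma_0(\mathbf a)=\coef{\mathbf y^{\mathbf a}}\frac SC,\qquad
\gamma_1(\mathbf a)=\coef{\mathbf y^{\mathbf a}}\frac1C,\qquad
\gamma_\circ(\mathbf a)=-\coef{\mathbf y^{\mathbf a}}\log C.
\end{equation}
Up to sign, $\gamma_0$ and $\gamma_1$ count alternating words with content $\mathbf a$; cf.\ Carlitz \cite{Ca}. With $\theta_j=\artanh y_j$ and $\Theta=\sum_j\theta_j$ we have
\begin{equation}\label{eq:hyp}
C=\frac{\cosh\Theta}{\prod_j\cosh\theta_j},\qquad
S=\frac{\sinh\Theta}{\prod_j\cosh\theta_j}.
\end{equation}
We shall write $f_0=\tanh$, $f_1=\sech$ and $f_\circ=-\log\cosh$.

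\section{Auxiliary results}\label{sec:aux}

We use the inversion formula of Good \cite{Go} in the following form.

\begin{theorem}[\sc Lagrange--Good inversion]\label{thm:LG}
Let $\Phi_1,\dots,\Phi_k$ be formal power series in $\boldsymbol\omega=(\omega_1,\dots,\omega_k)$ over a commutative $\mathbb Q$-algebra, with invertible constant terms. Let $\boldsymbol\omega(\mathbf z)$ be the solution of $\omega_j=z_j\Phi_j(\boldsymbol\omega)$, $j=1,\dots,k$. If $g$ is a Laurent monomial times a power series, then, for all $\mathbf c\in\mathbb Z^k$,
$$\coef{\mathbf z^{\mathbf c}}g(\boldsymbol\omega(\mathbf z))
=\coef{\boldsymbol\omega^{\mathbf c}}g(\boldsymbol\omega)\prod_{j=1}^k\Phi_j^{c_j}\cdot
\det_{1\le i,l\le k}\Big(\delta_{il}-\frac{\omega_l}{\Phi_i}\frac{\partial\Phi_i}{\partial\omega_l}\Big).$$
\end{theorem}

The Laurent case follows from the power series case upon multiplying $g$ by a power of $\prod_jz_j=\prod_j\omega_j/\Phi_j$. The determinant that we shall meet is the following.

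\begin{lemma}\label{lem:det}
For indeterminates $L_1,\dots,L_k$,
$$\det_{1\le i,l\le k}\big(\delta_{il}(1+L_i)-L_i\nu_l\big)
=\prod_{i=1}^k(1+L_i)-\sum_{i=1}^k\nu_iL_i\prod_{l\ne i}(1+L_l).$$
\end{lemma}

\begin{proof}
Expand by linearity in the rows. Terms that use a multiple of the row $(\nu_1,\dots,\nu_k)$ at least twice vanish, and the others give the right-hand side.
\end{proof}

The last lemma explains the quantities in \eqref{eq:kappa}. Let $p_2,p_3,\dots$ be indeterminates, let $p_1=1$, and put
\begin{equation}\label{eq:phi}
\varphi(u)=\sum_{r\ge1}p_ru^{r-1},\qquad
\varphi^{\ev}(u)=\sum_{r\text{ even}}p_ru^{r-1},\qquad
L=\frac{u\varphi'(u)}{\varphi(u)}.
\end{equation}

\begin{lemma}\label{lem:words}
Let $\mathbf p^{\mathbf b}=\prod_{r\ge2}p_r^{b_r}$. For $0\le\alpha\le B^{\ev}$,
\begin{align*}
\coef{\mathbf p^{\mathbf b}}(\varphi^{\ev})^\alpha\varphi^{B-\alpha}&=M\kappa(\alpha)\,u^{N-B},\\
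\coef{\mathbf p^{\mathbf b}}(\varphi^{\ev})^\alpha\varphi^{B-\alpha}(1+L)&=M\kappa(\alpha)\Lambda(\alpha)\,u^{N-B}.
\end{align*}
For $\alpha>B^{\ev}$ both coefficients are zero.
\end{lemma}

\begin{proof}
The last claim holds since $\mathbf p^{\mathbf b}$ has degree $B^{\ev}$ in the $p_r$ with $r$ even. So let $\alpha\le B^{\ev}$. There are $M$ words containing each letter $r\ge1$ exactly $b_r$ times. The first coefficient counts those whose first $\alpha$ letters are even, and their proportion is $\kappa(\alpha)$.

Let $\alpha<B$. Since $\varphi\cdot(1+L)=\sum_rrp_ru^{r-1}$, the second coefficient counts the same words, each weighted by its last letter. The first $\alpha$ letters have mean sum $\alpha N^{\ev}/B^{\ev}$, and the other $B-\alpha$ positions are interchangeable. Hence the last letter has mean $\Lambda(\alpha)$. If $\alpha=B$, then $(\varphi^{\ev})^B$ already has the full degree of $\mathbf p^{\mathbf b}$, so that $L$ does not contribute.
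\end{proof}

\section{Real cacti and real atolls}\label{sec:gf}

In this section the points $w_j$ are fixed, while the degree and the profiles vary. We number the levels so that the non-real ones come first and the real ones follow in increasing order. Choose real numbers $v_1<\dots<v_k$ with $v_j=w_j$ at real levels. At each non-real level, join $v_j$ to $w_j$ by an arc in the upper half-plane, the arcs being disjoint. Let $\Gamma$ be the union of the real line, these arcs, and their mirror images. It is a tree with vertices $v_j$, $w_j$, $\overline{w_j}$ and two unbounded edges. Its complement consists of two discs.

We consider finite plane graphs, possibly with unbounded edges, that are mapped to $\Gamma$ edge by edge, subject to the following rule.
\begin{itemize}
\item[(L)] The edges around a vertex run $r$ times, in cyclic order, through the edges around its image. We call $r$ the \emph{order} of the vertex. Above the point $v_j$ of a non-real level, $r=1$.
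\end{itemize}
An edge at a vertex above $v_j$ is \emph{rising} or \emph{falling} if it lies above the real segment to the right or to the left of $v_j$, respectively. At a real level, a vertex of order $r$ thus has $2r$ edges, alternately rising and falling.

A \emph{branch} is a tree obeying (L) that hangs from an initial edge. A \emph{real cactus} consists of an oriented line lying above $\mathbb R$, the \emph{axis}, with branches attached to its left side. We require that (L) holds on the axis once the mirror image is added, and that the last edge of the axis lies above $(v_k,+\infty)$. A \emph{real atoll} is defined in the same way, with an oriented circle as its axis. Both are taken up to orientation-preserving homeomorphisms compatible with the map to $\Gamma$. After doubling, they are the cacti and atolls of \cite{GJ,KM} in another guise, now with a mirror symmetry and, for atolls, with a ring of any length.

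\begin{lemma}\label{lem:bij}
Consider functions whose finite critical values are among the $w_j$ and $\overline{w_j}$. The part of $P^{-1}(\Gamma)$ in the closed upper half-plane defines a bijection from normalised real polynomials $P$ to real cacti. The part of $f^{-1}(\Gamma)$ in the closed unit disc defines a bijection from pairs $(f,\vartheta_0)$, up to rotation, to real atolls with a marked axis vertex on the highest level that the axis reaches. Multiplicities correspond to orders.
\end{lemma}

\begin{proof}
This is the usual form of Riemann's existence theorem (cf.\ \cite{LZ}), with the reflection taken into account. Let $\Gamma_0$ be $\Gamma$ without its unbounded edges. On the Riemann sphere, the complement of the preimage of $\Gamma_0$ has one disc for each pole. Hence $P^{-1}(\Gamma)$ is a tree, and it contains the real line. Likewise, $f^{-1}(\Gamma)$ is connected and has exactly one cycle, which must be the unit circle. So we obtain a real cactus and a real atoll, respectively.

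Conversely, double a real cactus or atoll. By (L), the boundary of each face runs exactly once along the boundary of one of the two components of $\mathbb C\setminus\Gamma$. The map to $\Gamma$ therefore extends to a branched covering of spheres that commutes with the reflections. It has one pole for a cactus, and two mirror-symmetric poles for an atoll. After pulling back the complex structure, the covering is a rational function and the reflection is anti-holomorphic.

For a cactus, take a coordinate in which the pole is $\infty$ and the axis is the oriented real line. It is unique up to $x\mapsto ax+b$ with $a>0$ and $b$ real. The function is a real polynomial with positive leading coefficient, so exactly one choice normalises it. For an atoll, take a coordinate in which the axis is the counter-clockwise unit circle and the poles are $0$ and $\infty$. It is unique up to rotation. Finally, an isomorphism of graphs extends to an isomorphism of coverings, which is holomorphic. Hence the two constructions are inverse to each other.
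\end{proof}

Next we introduce weights. For each real level take variables $x_{j,r}$, $r\ge1$, with
$$x_{j,r}x_{j,r'}=-x_{j,r'}x_{j,r}\quad(r\ne r'),\qquad x_{j,1}^2=1,$$
and put $p_{j,r}=x_{j,r}^2$. For each non-real level take central variables $p_{j,r}$, $r\ge2$, and put $p_{j,1}=1$. Variables of different levels commute, so all $p_{j,r}$ are central. We work with formal series in the variables with $r\ge2$. To a datum we attach the monomial
$$X(\cD)=\prod_{j\text{ real}}x_{j,1}^{m_{j,1}}x_{j,2}^{m_{j,2}}x_{j,3}^{m_{j,3}}\cdots
\prod_{j\text{ non-real}}\ \prod_rp_{j,r}^{m_{j,r}}.$$
Monomials ordered in this way, with exponent $0$ or $1$ at $x_{j,1}$, form a basis. The parts $r\ge2$ determine the defect, and hence the degree. So $X(\cD)$ determines the profiles, for polynomials as well as for trigonometric polynomials.

A vertex of order $r$ above $w_j$ or $\overline{w_j}$ gets the weight $x_{j,r}$ if it is on the axis, and $p_{j,r}$ otherwise. We multiply the weights in the order of the axis, starting at the marked vertex in the case of an atoll. A vertex off the axis stands for two conjugate points, and sorting the $x_{j,r}$ costs one sign per disorder. The total weight is therefore $(-1)^{\dis}X(\cD)$. By Lemma~\ref{lem:bij},
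$$F_0=\sum_{n\text{ even}}s(\cD)X(\cD),\qquad F_1=\sum_{n\text{ odd}}s(\cD)X(\cD)$$
are the generating functions of the real cacti whose axis comes from above and from below, respectively. Similarly, $F_\circ=\sum s^\circ(\cD)X(\cD)$ is the generating function of the marked real atolls, with the additional weight $(-1)^\mu/\mu$ if $\mu$ axis vertices lie on the highest level reached. Indeed, each $f$ gives $\mu(f)/|\Aut f|$ marked atolls.

Let $\varphi_j$, $\varphi_j^{\ev}$ be as in \eqref{eq:phi}, with $p_r=p_{j,r}$. Let $\omega_1,\dots,\omega_k$ be the unique series with constant term $1$ such that
\begin{equation}\label{eq:sys}
\omega_j=\varphi_j(u_j),\qquad\text{where}\quad u_j=\Pi/\omega_j,\quad\Pi=\prod_{l=1}^k\omega_l^{\nu_l}.
\end{equation}
At non-real levels put $T_j=\omega_j$ and $y_j=0$. At real levels put
$$T_j=\sum_{r\text{ odd}}x_{j,r}u_j^{(r-1)/2},\qquad
R_j=\sum_{r\text{ even}}x_{j,r}u_j^{r/2-1},\qquad
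y_j=\frac{\sqrt\Pi\,R_j}{\omega_j}.$$
The $y_j$ commute with each other, and so do the $T_j$.

\begin{theorem}\label{thm:gf}
We have
\begin{equation}\label{eq:gf}
F_0=\sqrt\Pi\,\frac{S(\mathbf y)}{C(\mathbf y)},\qquad
F_1=T_1T_2\cdots T_k\,\frac1{C(\mathbf y)},\qquad
F_\circ=-\log C(\mathbf y).
\end{equation}
\end{theorem}

\begin{proof}
We begin with the branches. Let $U_j$ and $D_j$ be the generating functions of the branches whose initial edge rises, respectively falls, from level $j$. Then $U_k=D_1=1$. An edge arriving at a vertex of order $r$ on a real level leaves $2r-1$ further edges. Of these, $r$ continue in the same direction and $r-1$ go back. Hence
$$U_{j-1}=U_j\,\varphi_j(U_jD_j),\qquad D_{j+1}=D_j\,\varphi_j(U_jD_j).$$
At a non-real level, let $A$ and $\bar A$ count the branches that start along the arc to $w_j$ and to $\overline{w_j}$, respectively. Then $U_{j-1}=U_jA\bar A$ and $D_{j+1}=D_jA\bar A$. Moreover $A=\varphi_j(U_jD_j\bar A)$ and $\bar A=\varphi_j(U_jD_jA)$, and by uniqueness $A=\bar A$. Thus the series $\varphi_j(U_jD_j)$ at the real levels and $A$ at the non-real levels solve \eqref{eq:sys}, and
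$$U_j=\prod_{l>j}\omega_l^{\nu_l},\qquad D_j=\prod_{l<j}\omega_l^{\nu_l}.$$
In particular, $U_jD_j=u_j$ at real levels. We put $D_{k+1}=\Pi$.

Now consider a vertex of order $r$ on the axis, at a real level. It carries $r-1$ branches, alternately rising and falling. If $r$ is odd, the axis crosses the level, and half of the branches rise. If $r$ is even, the axis turns. At a local maximum $r/2$ of the branches rise, and at a local minimum $r/2$ of them fall. Summing over $r$, we obtain
$$T_j\ \text{ for a crossing},\qquad R_jU_j\ \text{ for a maximum},\qquad R_jD_j\ \text{ for a minimum}.$$
A non-real level can only be crossed, with one branch attached, and this contributes $T_j=\omega_j$.

The crucial point is that mixed terms cancel in the squares of $T_j$ and $R_j$. At every real level we therefore have
\begin{equation}\label{eq:unit}
T_jR_j=-R_jT_j,\qquad T_j^2+u_jR_j^2=\varphi_j(u_j)=\omega_j.
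\end{equation}

Let $\rho_j$ count the pieces of an axis that arrive at level $j$ from above and end when they first leave it upwards. Let $\tau_j$ count the pieces that come from $-\infty$ and end when they first leave level $j$ upwards. We put $\rho_0=0$ and $\tau_0=1$. Then $F_0=\rho_k$ and $F_1=\tau_k$. Write $C_j$, $S_j$ for $C$, $S$ in the variables $y_1,\dots,y_j$. We claim that
\begin{equation}\label{eq:claim}
\rho_j=\frac{D_{j+1}}{\sqrt\Pi}\,\frac{S_j}{C_j},\qquad
\tau_j=T_1\cdots T_j\,\frac1{C_j}.
\end{equation}
This is clear for $j=0$ and for the non-real levels, since these are the lowest ones and the axis cannot turn there.

Let $j$ be a real level, and abbreviate $\xi=S_{j-1}/C_{j-1}$. By induction, a maximum at level $j$ followed by an excursion below that level has the weight $R_jU_j\rho_{j-1}=y_j\xi$. Splitting a piece at its visits to level $j$, we get
$$\rho_j=R_jD_j+T_j\,\rho_{j-1}(1-y_j\xi)^{-1}\,T_j,\qquad
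\tau_j=\tau_{j-1}(1-y_j\xi)^{-1}\,T_j.$$
The series $T_j$ commutes with everything that belongs to lower levels, and it changes the sign of $y_j$. Using \eqref{eq:unit}, together with $R_jD_jy_j\xi=u_jR_j^2\rho_{j-1}$, we find
$$\rho_j=R_jD_j+\frac{T_j^2\rho_{j-1}}{1+y_j\xi}
=\frac{R_jD_j+\omega_j\rho_{j-1}}{1+y_j\xi}
=\frac{D_{j+1}}{\sqrt\Pi}\,\frac{y_j+\xi}{1+y_j\xi}$$
and $\tau_j=\tau_{j-1}T_j(1+y_j\xi)^{-1}$. Since $C_j=C_{j-1}+y_jS_{j-1}$ and $S_j=S_{j-1}+y_jC_{j-1}$, this proves \eqref{eq:claim}, and with it the first two formulae.

Finally, the axis of a marked atoll with highest level $j$ consists of $\mu\ge1$ maxima at level $j$, each followed by an excursion below it. These atolls contribute
$$\sum_{\mu\ge1}\frac{(-y_j\xi)^\mu}{\mu}=-\log(1+y_j\xi)=-\log\frac{C_j}{C_{j-1}}.$$
Summation over $j$ gives the third formula.
\end{proof}

Neither \eqref{eq:sys} nor \eqref{eq:gf} involves the positions or the order of the levels. Hence we obtain the following.

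\begin{corollary}\label{cor:inv}
The numbers $s(\cD)$ and $s^\circ(\cD)$ depend only on the multiset of profiles at the real levels and the multiset of profiles at the non-real levels.
\end{corollary}

For $s(\cD)$ with only real levels, this is the invariance theorem of \cite{IZ}.

\section{Explicit formulae}\label{sec:main}

We use the notation of Section~\ref{sec:def}. Below, $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_k)$ ranges over the integer vectors with $0\le\alpha_j\le B_j^{\ev}$ at real levels and $\alpha_j=0$ at non-real levels. We abbreviate
$$W(\boldsymbol\alpha)=\Bigg(1-\sum_{j=1}^k\nu_j\Big(1-\frac1{\Lambda_j(\alpha_j)}\Big)\Bigg)
\prod_{j=1}^kM_j\,\kappa_j(\alpha_j)\,\Lambda_j(\alpha_j).$$

\begin{theorem}\label{thm:main}
{\em(i)} If $\cD$ is admissible, of degree $n$ and defect $n-1$, then
\begin{equation}\label{eq:main}
s(\cD)=\eta\sum_{\boldsymbol\alpha}\gamma_\delta(2\boldsymbol\alpha+\boldsymbol\varepsilon)\,W(\boldsymbol\alpha).
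\end{equation}

{\em(ii)} If $\cD$ is admissible, of even degree $n$ and defect $n$, then
\begin{equation}\label{eq:mainT}
s^\circ(\cD)=\sum_{\boldsymbol\alpha}\gamma_\circ(2\boldsymbol\alpha+\boldsymbol\varepsilon)\,W(\boldsymbol\alpha).
\end{equation}

{\em(iii)} If $\cD$ is not admissible, then its signed count is zero.
\end{theorem}

The condition in (iii) is, for polynomials, the one that governs the vanishing of the generating series in \cite{IZ}.

\begin{proof}
We expand \eqref{eq:gf} by means of \eqref{eq:gamma}. At a real level,
$$y_j=\Pi^{-1/2}\sum_{r\text{ even}}x_{j,r}u_j^{r/2},\qquad
y_j^2=\frac{\varphi_j^{\ev}(u_j)}{\varphi_j(u_j)}=:Y_j,$$
and $Y_j$ is central. Thus each term of the expansion contains, apart from central factors, at most one $x_{j,r}$ with $r$ even and at most one with $r$ odd. This proves (iii).

We turn to (i). Only the exponents $2\boldsymbol\alpha+\boldsymbol\varepsilon$ can contribute to the coefficient of $X(\cD)$. We must select $x_{j,r_j^{\od}}$ from $T_j$ if $\delta=1$, and $x_{j,r_j^{\ev}}$ from $y_j$ if $\varepsilon_j=1$. Putting these in increasing order produces the sign $\eta$. Let
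$$g_j=\tfrac12\big(\varepsilon_jr_j^{\ev}+\delta(r_j^{\od}-1)\big)$$
at real levels, and $g_j=0$ at non-real levels. Then
$$s(\cD)=\eta\sum_{\boldsymbol\alpha}\gamma_\delta(2\boldsymbol\alpha+\boldsymbol\varepsilon)
\coef{\mathbf p^{\mathbf b}}G\prod_jY_j^{\alpha_j},$$
where $\mathbf p^{\mathbf b}=\prod_j\prod_{r\ge2}p_{j,r}^{b_{j,r}}$ and
$$G=\Pi^{(1-\delta-t)/2}\prod_ju_j^{g_j}\prod_{j\text{ non-real}}\omega_j^{\delta}.$$
For the moment, $\alpha_j$ runs over all non-negative integers at the real levels.

Put $h_j=N_j-B_j+g_j$. Counting parts, we see that $\nu_j(n-\ell(\lambda_j))=2h_j-\varepsilon_j$ at every level. Since the defect is $n-1$,
\begin{equation}\label{eq:RH}
\frac{1-\delta-t}2+\sum_jh_j=\frac{n-\delta}2.
\end{equation}
In particular, the exponent of $\Pi$ in $G$ is an integer, so $G$ is a Laurent monomial in the $\omega_j$.

Now replace \eqref{eq:sys} by $\omega_j=z_j\varphi_j(u_j)$, keeping $u_j=\Pi/\omega_j$ and $Y_j=\varphi_j^{\ev}(u_j)/\varphi_j(u_j)$. The coefficient of $\mathbf p^{\mathbf b}$ in $G\prod_jY_j^{\alpha_j}$ becomes a Laurent polynomial in $\mathbf z$, and we need its value at $z_1=\dots=z_k=1$. We apply Theorem~\ref{thm:LG} with $\Phi_j=\varphi_j(u_j)$. With $L_j=u_j\varphi_j'(u_j)/\varphi_j(u_j)$, we have
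$$\frac{\omega_l}{\Phi_i}\frac{\partial\Phi_i}{\partial\omega_l}=L_i(\nu_l-\delta_{il}).$$
So the determinant is the one in Lemma~\ref{lem:det}; call it $\Delta$. The coefficient of $\mathbf z^{\mathbf c}\mathbf p^{\mathbf b}$ equals
\begin{equation}\label{eq:LGapp}
\coef{\boldsymbol\omega^{\mathbf c}\mathbf p^{\mathbf b}}G\,\Delta\prod_j\varphi_j^{\ev}(u_j)^{\alpha_j}\varphi_j(u_j)^{c_j-\alpha_j}.
\end{equation}
Here $p_{j,r}$ always occurs together with $u_j^{r-1}$. Hence \eqref{eq:LGapp} vanishes unless $\boldsymbol\omega^{\mathbf c}=G\prod_ju_j^{N_j-B_j}$. By \eqref{eq:RH}, this means
$$c_j=\begin{cases}
\frac12(n-\delta)-h_j=\frac12\big(\ell(\lambda_j)-\delta-\varepsilon_j\big),&j\text{ real},\\[1mm]
n-h_j=\ell(\lambda_j),&j\text{ non-real}.
\end{cases}$$
In both cases $c_j=B_j$.

For this $\mathbf c$, each term of $\Delta$ is a product over the levels, and is of degree at most one in each $L_j$. We may therefore apply Lemma~\ref{lem:words} level by level. It restricts $\alpha_j$ to the stated range, produces the factor $M_j\kappa_j(\alpha_j)$, and replaces $1+L_j$ in $\Delta$ by $\Lambda_j(\alpha_j)$. The result is $W(\boldsymbol\alpha)$, which proves (i).

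For (ii) we have $\delta=0$, and $G=\Pi^{-t/2}\prod_ju_j^{g_j}$. The defect is now $n$, so that \eqref{eq:RH} is replaced by $-t/2+\sum_jh_j=n/2$. This leads again to $c_j=B_j$, and the rest of the computation is unchanged.
\end{proof}

\begin{remark}
Let $n=6$, and take the real profile $(2,2,1,1)$ and three simple real levels. Since $\gamma_0(0,1,1,1)=-2$ and $\gamma_0(2,1,1,1)=8$, Formula~\eqref{eq:main} gives $(-2)\cdot2+8\cdot1=4$. If the double critical value is the largest, there are six polynomials of positive sign and two of negative sign. If it is the smallest, there are eight and four. As this example shows, the sum \eqref{eq:main} involves cancellation. It may vanish for an admissible datum, as it does for the profiles $(2,2)$ and $(2,1,1)$.
\end{remark}

\section{Product formulae and asymptotics}\label{sec:appl}

In the absence of repeated even parts, our sums reduce to one term.

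\begin{corollary}\label{cor:prod}
Let $\cD$ be admissible, and suppose that no even part is repeated at a real level. Then
$$s(\cD)=\eta\,(-1)^{\lfloor t/2\rfloor}E_t\,W(\mathbf0),\qquad
s^\circ(\cD)=(-1)^{t/2}E_{t-1}\,W(\mathbf0),$$
for defect $n-1$ and $n$ respectively, where $E_{-1}=0$. If the defect is $n-1$ and $t\ge3$, then $s(\cD)\ne0$. In that case a real polynomial with datum $\cD$ exists for every position of the critical values.
\end{corollary}

\begin{proof}
Only $\boldsymbol\alpha=\mathbf0$ occurs. By \eqref{eq:hyp}, $\gamma_*(\boldsymbol\varepsilon)$ is the $t$-th derivative of $f_*$ at $0$, for $*\in\{0,1,\circ\}$. This gives the formulae.

For the last assertion put $\sigma_j=N_j-B_j$ and $\sigma=\sum_j\sigma_j$. We must show that $\sum_j\nu_j\sigma_j/N_j<1$, where levels with $B_j=0$ are omitted. At real levels $N_j=\frac12(n-\delta)-g_j$, and at non-real levels $N_j=n$. By \eqref{eq:RH} and $g_l\ge\varepsilon_l$,
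$$\frac{N_j}{\nu_j}\ge\frac{n-\delta}2-g_j=\sigma+\sum_{l\ne j}g_l+\frac{1-\delta-t}2
\ge\sigma+\frac{t-2}2>\sigma,$$
and the claim follows.
\end{proof}

In the situation of \eqref{eq:sample}, the simple levels have $M_j=\Lambda_j(0)=1$, and the others have $N_j=n/2$. By \eqref{eq:RH}, the first factor of $W(\mathbf0)$ is $(t+1)/n$. This proves \eqref{eq:sample}.

For general profiles, the multiple sum \eqref{eq:main} can be replaced by a computation with polynomials in one variable. Put
$$\pi_a(x)=\coef{y^a}(1+y)^{(x-\delta)/2}(1-y)^{-(x+\delta)/2},$$
$$K_j(x)=\sum_{\alpha_j}\kappa_j(\alpha_j)\,\pi_{2\alpha_j+\varepsilon_j}(x),\qquad
J_j(x)=\sum_{\alpha_j}\kappa_j(\alpha_j)\Lambda_j(\alpha_j)\,\pi_{2\alpha_j+\varepsilon_j}(x).$$
Let $\mathcal L_\delta$ be the linear functional with $\mathcal L_\delta(x^m)=f_\delta^{(m)}(0)$.

\begin{corollary}\label{cor:one}
If $\cD$ is admissible and of defect $n-1$, then
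$$s(\cD)=\eta\,M_1\cdots M_k\;\mathcal L_\delta\Bigg(\prod_{j=1}^kJ_j-\sum_{i=1}^k\nu_i(J_i-K_i)\prod_{j\ne i}J_j\Bigg).$$
In particular, the number of arithmetic operations needed to compute $s(\cD)$ is polynomial in $n$ and $k$.
\end{corollary}

\begin{proof}
By \eqref{eq:hyp}, the generating function of $\gamma_\delta$ is
$$f_\delta(\Theta)\prod_j\cosh^\delta\theta_j=\mathcal L_\delta\prod_je^{x\theta_j}\cosh^\delta\theta_j.$$
Hence $\gamma_\delta(\mathbf a)=\mathcal L_\delta\prod_j\pi_{a_j}$, and we insert this in \eqref{eq:main}.
\end{proof}

Our final result concerns the regime studied in \cite{IZ}. We fix $k$ levels and, for each of them, the parts $r\ge2$. We add $m$ simple real levels and complete all profiles by parts $1$. The degree $n$ is then determined by $m$, and we call the resulting datum $\cD_m$. For large $m$, its admissibility and the sign $\eta$ depend only on the parity of $n$.

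The following quantities refer to the fixed levels. Let $d$ be the total number of even parts at real levels. Let $\beta'$ be the sum of the $b_{j,r}$ over real levels and odd $r\ge3$, and let $\beta$ be $\beta'$ plus the number of parts $r\ge2$ at non-real levels. Finally, let
$$c=2^{-\beta'}\prod_{j\text{ real}}\frac{B_j^{\ev}!}{(2B_j^{\ev}+\varepsilon_j)!}\ \prod_{j=1}^k\prod_{r\ge2}\frac1{b_{j,r}!}.$$

\begin{theorem}\label{thm:asy}
Let $m\to\infty$ through values for which $n$ has a fixed parity and $\cD_m$ is admissible. Then
\begin{align*}
s(\cD_m)&=\eta\,(-1)^{\lfloor(m+d)/2\rfloor}\,c\,m^\beta E_{m+d}\,\big(1+O(1/m)\big),\\
s^\circ(\cD_m)&=(-1)^{(m+d)/2}\,c\,m^\beta E_{m+d-1}\,\big(1+O(1/m)\big),
\end{align*}
for polynomials and for trigonometric polynomials, respectively.
\end{theorem}

\begin{proof}
At an added level $j$ we may work modulo $x_{j,2}^2$ and the $x_{j,r}$ with $r\ge3$. Then $\omega_j=1$, $T_j=x_{j,1}$, $\theta_j=\sqrt\Pi\,x_{j,2}$ and $\cosh\theta_j=1$. We use \eqref{eq:hyp} in \eqref{eq:gf}, and extract the variables of the added levels. For $m\ge1$, what remains is $m!$ times the coefficient of $q^m$ in
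\begin{equation}\label{eq:q}
\sqrt\Pi\,f_0\big(q\sqrt\Pi+\Theta\big),\qquad
\prod_jT_j\prod_j\cosh\theta_j\cdot f_1\big(q\sqrt\Pi+\Theta\big),\qquad
f_\circ\big(q\sqrt\Pi+\Theta\big),
\end{equation}
in the three cases respectively. All series now refer to the fixed levels only.

If $\delta=1$, we first select the variables $x_{j,r_j^{\od}}$ from the $T_j$, which accounts for $\eta$. Assign weight $1$ to each $x_{j,r}$ with $r$ even, to each $p_{j,r}$ with $j$ real and $r\ge3$ odd, and to each $p_{j,r}$ with $j$ non-real and $r\ge2$. The monomial still to be extracted has weight $d+\beta$. Write $f$ for the relevant function $f_*$, and expand
$$f\big(q\sqrt\Pi+\Theta\big)=\sum_{h\ge0}f^{(h)}(q)\,\frac{Q^h}{h!},\qquad Q=q\big(\sqrt\Pi-1\big)+\Theta.$$
The series $Q$ has no term of weight $0$, and its part of weight $1$ is
$$\sum_{j\text{ real}}\Big(\sum_{r\text{ even}}x_{j,r}+\frac q2\sum_{r\ge3\text{ odd}}p_{j,r}\Big)
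+q\sum_{j\text{ non-real}}\ \sum_{r\ge2}p_{j,r}.$$
All other factors have constant term $1$. Moreover,
$$\Big(\sum_{r\text{ even}}x_{j,r}\Big)^{2B_j^{\ev}+\varepsilon_j}
=\Big(\sum_{r\text{ even}}p_{j,r}\Big)^{B_j^{\ev}}\Big(\sum_{r\text{ even}}x_{j,r}\Big)^{\varepsilon_j}.$$
It follows that the desired coefficient equals $\eta\,c\,q^\beta f^{(d+\beta)}(q)$, plus a finite linear combination of terms $q^if^{(h)}(q)$ with $h<d+\beta$.

The term $q^if^{(h)}(q)$ contributes $m(m-1)\cdots(m-i+1)\,f^{(m-i+h)}(0)$. For $f_0$ and $f_1$, the non-zero derivatives are $f^{(l)}(0)=(-1)^{\lfloor l/2\rfloor}E_l$. For $f_\circ$ they are $(-1)^{l/2}E_{l-1}$. The defect is congruent to $m+d$ modulo $2$, so $f^{(m+d)}(0)\ne0$ for large $m$. Since $E_l\sim2(2/\pi)^{l+1}\,l!$, each term with $h<d+\beta$ is smaller than the first one by a factor $O(1/m)$.
\end{proof}

\begin{remark}
The derivatives of $\tanh q$ are polynomials in $\tanh q$, and those of $\sech q$ are $\sech q$ times such polynomials. Thus \eqref{eq:q} explains the shape of the generating series found in \cite{IZ}, and determines these series explicitly.
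\end{remark}

\end{document}
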